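\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\nxt}{{\rhd}}
\newcommand{\lA}{\lambda\mathbf{A}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\node}[3]{#1^{#2}\langle #3\rangle}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\Neg}{\mathcal{N}}
\newcommand{\fp}{\mathsf{p}}
\newcommand{\fn}{\mathsf{n}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\bx}{\mathrm{box}}
\newcommand{\step}{\mathrm{step}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\PSPACE}{\textup{PSPACE}}

\begin{document}
\pagestyle{plain}
\title{Type Inference for the Later Modality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Nakano's ``later'' modality allows a type system to certify that recursive
programs are productive. In his system $\lA$ the modality leaves no trace in
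terms, types are recursive, and later distributes over implication, as it does
in the logic of the topos of trees. Nakano left open whether type checking and
typability for $\lA$ are decidable. We prove that both are, and that type
checking and productive typability are \PSPACE-complete. The proof measures
the time at which an argument is needed from the time at which the result is
delivered. This turns subtyping into a pointwise comparison of
integer-labelled trees, and allows any typing to be replaced by one described
by polynomially many bits. The lower bound holds even if the given types are
finite and contain a single later.
\end{abstract}

\section{Introduction}

A recursive definition of infinite data is \emph{productive} if each finite
part of the data is eventually computed. With Curry's fixed-point combinator
$\mathbf Y=\lambda f.(\lambda x.f(xx))(\lambda x.f(xx))$ and the usual encoding
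of pairs, the first of the following programs is productive and the second is
not:
\[
  \mathit{zeros}=\mathbf Y(\lambda s.\lambda k.\,k\,0\,s)
  \qquad\qquad
  \mathit{loop}=\mathbf Y(\lambda s.\,s).
\]
Unrestricted recursive types accept both. Nakano~\cite{Nakano00} separated them
by a modality $\nxt$, now called \emph{later}, under which all recursion in
types must pass. The type $\mu Z.\,\nxt Z\to A$ is legal, and suffices to give
$\mathbf Y$ the type of the strong L\"ob axiom $(\nxt A\to A)\to A$. For
$S=\mu Z.(\mathit{Int}\to\nxt Z\to R)\to R$ the body of $\mathit{zeros}$ has
type $\nxt S\to S$, and the body of $\mathit{loop}$ does not. The modality has
since been used for low-level code~\cite{Appel}, reactive
programming~\cite{KB}, higher-order store~\cite{Pottier} and
coinduction~\cite{CBGB}, with the topos of trees~\cite{BMSS} as a standard
model.

Clouston and Gor\'e~\cite{CG} showed that the propositional logic of this topos
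is a logic $\mathrm{KM}_{lin}$ of linear frames, and decided it by proof search.
They pointed to automation, and to the computational side of the logic, as
directions for further work. Proof search starts from a formula. A compiler
starts from a \emph{program}, and must decide whether laters can be placed in
its types so that it is accepted. Nothing in the text of $\mathit{zeros}$ or of
$\mathbf Y$ says where they go.

We study this question for the system $\lA$ of Nakano's extended
account~\cite{Nakano17}. It has the law
\begin{equation}\label{eq:KL}
  \nxt(A\to B)\;\simeq\;\nxt A\to\nxt B ,
\end{equation}
which holds in $\mathrm{KM}_{lin}$ but fails in its non-linear parent
$\mathrm{KM}$~\cite{CG}. Nakano proved that inhabitation in $\lA$ is decidable,
and recorded the decidability of type checking and of typability as open.
To our knowledge they have remained so. The difficulty is that subtyping,
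recursive types and guardedness interact. Subtyping can insert any number of
laters at any depth of an infinite type. A greatest type $\top$ allows related
types to have different shapes. Finally, guardedness is a condition on all
infinite branches of a type, and it can fail for every type that lies between
given guarded bounds.

Every term has type $\top$, so typability must ask for more than a type. We
treat three readings, made precise in Def.~\ref{def:problems}. \emph{Weak}
typability asks for a type other than $\top$. \emph{Productive} typability asks
for a judgement in which $\top$ has no positive occurrence. \emph{Total}
typability asks for a derivation whose types do not contain $\top$ at all.
The first two reflect Nakano's convergence theorems, in which such conditions
guarantee a head normal form and a B\"ohm tree without $\bot$ respectively.

\begin{theorem}\label{thm:main}
For $\lA$, type checking, productive typability and total typability are
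\PSPACE-complete, and weak typability is in \PSPACE. In each case a derivation
can be computed if one exists.
\end{theorem}

The proof rests on a change of coordinates. By~\eqref{eq:KL} every type other
than $\top$ has the form $A_1\to\cdots\to A_k\to\nxt^nX$. We record $n$, and
then describe each $A_i$ \emph{relative to} $n$. The labels so obtained may be
negative, but subtyping compares them one at a time, and guardedness only
benefits when they grow. So we may raise each label of a typing to the least
of its upper bounds among finitely many distinguished types. An automaton
computes the raised labels, and what remains is integer programming in
polynomially many variables.

\section{From Nakano's Types to Delay Trees}\label{sec:trees}

This section recalls $\lA$ and shows that its types, equality and subtyping
correspond exactly to a class of ordered trees. The later sections work with
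these trees.

Types are given, up to renaming of bound variables, by
\[
  A ::= X \mid A\to A \mid \nxt A \mid \mu X.A ,
\]
where $\mu X.A$ requires $A$ to be proper in $X$, in the following sense. A type
is a \emph{$\top$-variant} if its rightmost variable occurrence is bound, an
example being $\top=\mu X.\nxt X$. A type is \emph{proper} in $X$ if each free
occurrence of $X$ lies in a subexpression that is a $\top$-variant or has the
form $\nxt B$. The rules are in Fig.~\ref{fig:rules}. We write $\nxt$ for
Nakano's $\bullet$, and share contexts between premises.

\begin{figure}[t]
\emph{Equality} is the least equivalence compatible with $\to$ and $\nxt$ that
contains~\eqref{eq:KL} and
\[
 A\to\top\simeq\top\qquad
 \mu X.A\simeq A[\mu X.A/X]\ (\text{fix})\qquad
 \frac{A\simeq C[A/X]}{A\simeq\mu X.C}\ (\text{uniq})
\]
where $C$ is proper in $X$.

\medskip
\emph{Subtyping} $\Xi\vdash A\preceq B$ uses a set $\Xi$ of assumptions
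$X\preceq Y$, omitted where it does not change. It is transitive, contains
$\simeq$ and the assumptions, and satisfies
\[
 A\preceq\top\qquad A\preceq\nxt A\qquad
 \frac{A\preceq B}{\nxt A\preceq\nxt B}\qquad
 \frac{A'\preceq A\quad B\preceq B'}{A\to B\preceq A'\to B'}
\]
\[
 \frac{\Xi,X\preceq Y\vdash A\preceq B}{\Xi\vdash\mu X.A\preceq\mu Y.B}\ (\mu)
\]
where in $(\mu)$, $X$ is not free in $\Xi,B$ and $Y$ is not free in $\Xi,A$.

\medskip
\emph{Typing} of untyped $\lambda$-terms, with subtyping from no assumptions:
\[
 \Gamma,x:A\vdash x:A\qquad
 \Gamma\vdash M:\top\qquad
 \frac{\nxt\Gamma\vdash M:\nxt A}{\Gamma\vdash M:A}\ (\text{shift})
\]
\[
 \frac{\Gamma\vdash M:A\quad A\preceq B}{\Gamma\vdash M:B}\qquad
 \frac{\Gamma,x:A\vdash M:B}{\Gamma\vdash\lambda x.M:A\to B}\qquad
 \frac{\Gamma\vdash M:A\to B\quad\Gamma\vdash N:A}{\Gamma\vdash MN:B}
\]
\caption{Rules for $\lA$}\label{fig:rules}
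\end{figure}

\begin{definition}
A \emph{(delay) tree} is a possibly infinite term built from $\top$ and
constructors $\node Xn{t_1,\dots,t_k}$, with $X$ a type variable,
$n\in\mathbb Z$ and $k\ge0$. A tree $t$ of the second form is \emph{live}, with
\emph{head} $X$, \emph{delay} $\ell(t)=n$, \emph{arity} $k$ and \emph{children}
$t[i]=t_i$. The \emph{level} of a live node is the sum of the delays from the
root to that node inclusive. A tree is \emph{guarded} if levels are unbounded
above on each infinite branch, and \emph{regular} if it has finitely many
subtrees.
\end{definition}

A regular tree unfolds a finite graph, and is guarded iff every cycle has
positive total delay. Its levels are then bounded below. For $d\in\mathbb Z$ put
$\nxt^d\top=\top$, $s\to\top=\top$, and
\[
 \nxt^d\node Xn{\vec t\,}=\node X{n+d}{\vec t\,},\qquad
 s\to\node Xn{\vec t\,}=\node Xn{\nxt^{-n}s,\vec t\,}.
\]
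These operations satisfy~\eqref{eq:KL} as an identity. We identify $X$ with
$\node X0{}$. For example, $\nxt X\to X=\node X0{\node X1{}}$ and
$X\to\nxt X=\node X1{\node X{-1}{}}$.

Let $\le$ be the greatest relation such that $s\le t$ implies
\begin{quote}
$t=\top$; or $s$ and $t$ are live with the same head and arity,
$\ell(s)\le\ell(t)$, and $t[i]\le s[i]$ for all $i$.
\end{quote}
By coinduction $\le$ is a partial order. Clearly $t\le\nxt t$, each $\nxt^d$ is
monotone, and $\to$ is antitone on the left and monotone on the right. The
preorder $\le_0$ is defined in the same way but without the condition on delays.

Let $\Pos$ be the set of trees with no $\top$ at even depth, the root having
depth $0$, and $\Neg$ the set with no $\top$ at odd depth. Trees in
$\Pos\cap\Neg$ are \emph{total}. Children of trees in $\Pos$ lie in $\Neg$, and
vice versa. Induction on the depth of an offending $\top$ shows that $\Pos$ is
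downward closed and $\Neg$ upward closed, for both $\le$ and $\le_0$. Two total
trees related by $\le_0$ differ only in their delays.

To interpret types, let $\mathbb T$ be the set of guarded trees with no negative
level. The \emph{$n$-th truncation} of such a tree replaces each outermost node
of level at least $n$ by $\top$, and is finite by K\"onig's lemma. Agreement of
truncations makes $\mathbb T$ a complete ultrametric space, on which $\to$ is
non-expansive and $\nxt$ is contractive. For a valuation $\theta$ in $\mathbb T$
define $\sem A\theta$ compositionally, reading $\mu$ as the unique fixed point.
This is justified by a simultaneous induction on $A$, which shows that
$\sem A\theta$ is non-expansive in $\theta$; that it is $\top$ when the rightmost
variable of $A$ is bound or has value $\top$; and that it is contractive in each
variable in which $A$ is proper. We write $\sem A$ when $\theta(X)=X$ for all
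$X$, and say that $A$ \emph{denotes} $\sem A$.

\begin{lemma}\label{lem:sound}
If $A\simeq B$ then $\sem A=\sem B$, and if $A\preceq B$ then $\sem A\le\sem B$.
\end{lemma}
\begin{proof}
Use induction on derivations, for all $\theta$ that satisfy the assumptions
$\Xi$. Only $(\mu)$ needs comment. Iterating its two bodies from $\top$ gives
trees $s_n\le t_n$ converging to the two fixed points $s,t$. Under convergence
in $\mathbb T$, a live node of the limit eventually carries its final head,
arity and delay, while at a $\top$-node of the limit the delays tend to
infinity, counting $\ell(\top)=\infty$. So if $t$ is live then $\ell(s_n)$ is
bounded above, $s$ is live with the same head and arity, and
$\ell(s)\le\ell(t)$. The children are again limits, in this sense, of ordered
pairs. Hence $s\le t$ by coinduction.\qed
\end{proof}

For the converse we adapt the method of Amadio and Cardelli~\cite{AC}.
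Substituting $\simeq$-equal types into a type $C$ gives $\simeq$-equal results,
by induction on $C$ with (uniq) for the case of $\mu$. Let $\Sub(A)$ consist of
the subexpressions of $A$, each closed up by repeatedly replacing the variables
bound outside it by their binding $\mu$-types. It has at most $|A|$ members.

\begin{lemma}\label{lem:hnf}
Each $C\in\Sub(A)$ is either a $\top$-variant, and then $C\simeq\top$, or
satisfies
$C\simeq\nxt^{e_1}C_1\to\cdots\to\nxt^{e_k}C_k\to\nxt^nX$ with all
$C_i\in\Sub(A)$. In particular $\sem A$ is regular.
\end{lemma}
\begin{proof}
Suppose the rightmost variable of $B$ is bound, or is sent to $\top$ by a
substitution $\xi$. Then $B\xi\simeq\top$ by induction on $B$: for $B=\mu Y.D$,
extend $\xi$ by $\top/Y$ and use (uniq). This deals with $\top$-variants.
Otherwise walk down the rightmost branch of $C$, unfolding each $\mu$ and
pushing each $\nxt$ inwards by~\eqref{eq:KL}. The branch ends in a free variable,
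so each step shortens it. The types met stay in $\Sub(A)$.\qed
\end{proof}

A \emph{guarded system} is a finite family of equations $Z_p\simeq E_p$, in
distinct fresh variables $Z_p$, for which the relation ``$E_p$ is not proper in
$Z_q$'' is acyclic.

\begin{lemma}\label{lem:systems}
\begin{enumerate}
\item A guarded system has a solution in types, unique up to $\simeq$.
\item Let $Z_p\simeq E_p$ and $Z'_p\simeq E'_p$ be guarded systems, neither
mentioning the variables of the other. Suppose that for each $p$ the set $\Xi$
contains one of $Z_p\preceq Z'_p$ and $Z'_p\preceq Z_p$, and derives the
inequality between $E_p$ and $E'_p$ in the same direction. Then the solutions
satisfy these inequalities.
\end{enumerate}
\end{lemma}
\begin{proof}
Use induction on the number of equations. Put $G=\mu Z_1.E_1$. By (fix) and
(uniq) the system is equivalent to $Z_1\simeq G$ together with
$Z_p\simeq E_p[G/Z_1]$ for $p\ne1$. The latter system is guarded, as each of its
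dependencies is a path of old dependencies. This gives 1.

For 2, rule $(\mu)$ compares $G$ with $G'=\mu Z'_1.E'_1$ under the remaining
assumptions. Substitute $G,G'$ for $Z_1,Z'_1$ in the other derivations, using
this comparison in place of the first assumption. The induction hypothesis then
gives the claim for $p\neq1$. Substituting those solutions into the comparison of
$G$ and $G'$ gives it for $p=1$.\qed
\end{proof}

\begin{theorem}\label{thm:trees}
The trees denoted by types are exactly the regular trees in $\mathbb T$.
Moreover $A\simeq B$ iff $\sem A=\sem B$, and $A\preceq B$ iff
$\sem A\le\sem B$.
\end{theorem}
\begin{proof}
Given Lems.~\ref{lem:sound} and~\ref{lem:hnf}, three things remain.

\emph{Definability.} Let $t\in\mathbb T$ be regular and live. A \emph{body} of
$t$ is a live subtree with its root delay reset to $0$. For a body $p$ let
$\Lambda_p$ be least such that $\nxt^{\Lambda_p}p$ has no negative level. If $p$
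has head $X$ and arity $k$, form the equation
\begin{equation}\label{eq:sys}
 Z_p\simeq A_1\to\cdots\to A_k\to\nxt^{\Lambda_p}X .
\end{equation}
Here $A_i=\top$ if $p[i]=\top$. Otherwise $A_i=\nxt^gZ_q$, where $q$ is the body
of $p[i]$ and $g=\Lambda_p+\ell(p[i])-\Lambda_q\ge0$. Around a cycle the exponents
$g$ sum to the total delay, which is positive, so the system is guarded.
Equations of this form have only one solution in trees, so the solution for $Z_p$
denotes $\nxt^{\Lambda_p}p$. Prefixing laters to the solution for the body of the
root gives a type denoting $t$.

\emph{Equality.} Let $\sem A=\sem B$. If this tree is $\top$ use
Lem.~\ref{lem:hnf}. Otherwise consider the pairs $p=(\nxt^eC,\nxt^fD)$ with
$C\in\Sub(A)$, $D\in\Sub(B)$ and $\min(e,f)=0$, whose components denote the same
live tree. There are finitely many, since $C,D$ determine $e,f$, and $(A,B)$ is
one of them. By Lem.~\ref{lem:hnf} and~\eqref{eq:KL} the two components of $p$ are
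$\simeq$-equal to types with the same number of arguments and the same result
$\nxt^nX$. Corresponding arguments denote the same tree. So either both are
$\simeq\top$, or they arise by applying some $\nxt^g$ to the components of another
such pair. Hence the left and the right components solve one and the same system.
It is guarded, because a cycle with all $g=0$ would give an infinite branch of
bounded level. So $A\simeq B$ by Lem.~\ref{lem:systems}.

\emph{Subtyping.} Let $s=\sem A\le\sem B=t$. Let $m$ be the tree that is live
where both $s$ and $t$ are, with their common head and arity and the larger of
their delays. Then $m$ is regular, $m\in\mathbb T$, and $s\le m\le t$. By
definability, equality and transitivity, it suffices to derive the comparison
between some types denoting $u$ and $m$, for $u\in\{s,t\}$. We may assume that $m$
is live.

Let $p$ range over the triples consisting of the bodies $u',m'$ of $u,m$ at a
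position where $m$ is live, and the direction in which $u$ and $m$ are compared
there. Compute $\Lambda_p$ from $u'$. The delays of $m'$ are no smaller, so
$\nxt^{\Lambda_p}m'$ has no negative level either. Write
equations~\eqref{eq:sys} for $u'$ in variables $Z_p$ and for $m'$ in variables
$Z'_p$, except that where $m'[i]=\top$ the argument in the first equation is any
type denoting $\nxt^{\Lambda_p}u'[i]$. Both systems are guarded. Let $\Xi$ compare
$Z_p$ and $Z'_p$ in the direction recorded in $p$.

Corresponding live arguments are $\nxt^gZ_q$ and $\nxt^{g'}Z'_q$ with $g\le g'$,
and $g=g'$ if the direction at $q$ is $m\le u$. So $\Xi$ derives their comparison.
Where $m'[i]=\top$, either the direction is $u\le m$ or $u'[i]=\top$ too, and the
comparison is again derivable. The rule for $\to$ now verifies the hypothesis of
Lem.~\ref{lem:systems}(2). The roots of $u$ and $m$ are compared in the same way
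as the live arguments.\qed
\end{proof}

We can now state our decision problems precisely.

\begin{definition}\label{def:problems}
\emph{Type checking} asks, given $\Gamma,M,A$, whether $\Gamma\vdash M:A$. A term
$M$ is
\begin{itemize}
\item \emph{weakly typable} if $\Gamma\vdash M:A$ for some $\Gamma,A$ with
$A\not\simeq\top$;
\item \emph{productively typable} if $\Gamma\vdash M:A$ for some $\Gamma,A$ with
$\sem A\in\Pos$ and $\sem{\Gamma(x)}\in\Neg$ for all $x$ in $\Gamma$;
\item \emph{totally typable} if it has a derivation in whose typing judgements all
types denote total trees.
\end{itemize}
\end{definition}

\section{Type Inference for $\lA$}

A \emph{constraint system} is a finite set of conditions, on a set $V$ of
variables, of the forms
\[
 \alpha\le\beta,\quad \alpha=\beta\to\gamma,\quad \alpha=\nxt\beta,\quad
 \alpha=X,\quad\alpha=\top,\quad\alpha\ne\top,\quad\alpha\in\Pos,\quad
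 \alpha\in\Neg .
\]
A \emph{solution} assigns regular guarded trees to the variables so that all the
conditions hold. Negative levels are allowed.

\subsection{Soundness and Completeness of Constraints}

Take the bound variables of $M$ to be distinct and fresh. A \emph{decoration} of
$M$ assigns a regular guarded tree $\sigma_x$ to each variable, and $\tau_P$ to
each subterm occurrence, such that
\begin{equation}\label{eq:dec}
\begin{array}{ll}
 \sigma_x\le\tau_P &\text{if }P=x,\\
 \sigma_x\to\tau_Q\le\tau_P\quad &\text{if }P=\lambda x.Q,\\
 \tau_Q\le\tau_R\to\tau_P &\text{if }P=QR .
\end{array}
\end{equation}
Applying $\nxt^d$ to all trees of a decoration gives a decoration, for any
$d\in\mathbb Z$.

\begin{lemma}\label{lem:dec}
$\Gamma\vdash M:A$ iff $M$ has a decoration with $\tau_M=\sem A$ and
$\sigma_x=\sem{\Gamma(x)}$ for free $x$, where $\Gamma(x)=\top$ if $x$ is
undeclared. Also, $M$ is totally typable iff it has a decoration by total trees.
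\end{lemma}
\begin{proof}
From left to right use induction on the derivation. For $\Gamma\vdash M:\top$
assign $\top$ to all subterms and bound variables. For (shift) apply $\nxt^{-1}$.
For subsumption enlarge $\tau_M$, which preserves~\eqref{eq:dec}. The other rules
give~\eqref{eq:dec} with equality.

Conversely, apply $\nxt^d$ with $d\ge0$ large enough to remove all negative
levels. By Thm.~\ref{thm:trees} the resulting trees are denoted by types, and the
inequalities~\eqref{eq:dec} are derivable. Induction on subterms gives
$\nxt^d\Gamma\vdash M:\nxt^dA$, where an occurrence of an undeclared variable is
typed by $\top$. Now apply (shift) $d$ times. Both translations preserve
totality.\qed
\end{proof}

\begin{proposition}\label{prop:reduce}
Each problem of Def.~\ref{def:problems} reduces in polynomial time to solvability
of constraint systems.
\end{proposition}
\begin{proof}
With auxiliary variables, \eqref{eq:dec} is a constraint system. For typability
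add $\tau_M\ne\top$, or the appropriate conditions of membership in $\Pos$ and
$\Neg$. These are invariant under $\nxt^d$, so negative levels in a solution do no
harm.

For type checking we must also force a variable to equal a given $\sem A$. Take a
variable for each subexpression occurrence of $A$. Set it to $\top$ if the
corresponding member of $\Sub(A)$ is a $\top$-variant, which is tested by following
rightmost branches and jumping from bound variables to their binders. Otherwise
give it the evident equation for $X$, $\to$ or $\nxt$, identifying a $\mu$-type with
its body and a bound variable with its binder. These constraints imply the
equations of Lem.~\ref{lem:hnf}, which determine the trees uniquely.\qed
\end{proof}

\subsection{Small Solutions}

Fix a solution $\rho$ of a constraint system on $V$. We bound in turn its arities,
its number of subtrees, and its delays.

\begin{lemma}\label{lem:arity}
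We may assume that all nodes of all $\rho(\alpha)$ have arity at most $|V|$.
\end{lemma}
\begin{proof}
Let $I$ be the set of arities of the roots of the live $\rho(\alpha)$. At every
node number the children from the \emph{right}, starting at $1$, and delete those
whose number is not in $I$. This commutes with $\nxt$, and preserves $\le$, $\Pos$,
$\Neg$, liveness, regularity and guardedness. Suppose
$\rho(\alpha)=\rho(\beta)\to\rho(\gamma)$ is live. The number of its first child is
its arity, so this child is kept. The other children have the same numbers as in
$\rho(\gamma)$. So the equation is preserved.\qed
\end{proof}

Let the set $F$ of \emph{anchors} consist of the live trees among the
$\rho(\alpha)$ and their first children. Let $W$ consist of the anchors and all
their children, so that $|W|=O(|V|^2)$. We will rebuild each tree from its position
relative to $W$. Take two new symbols $\fp$ and $\fn$, which act as an upper bound
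for $\Pos$ and a lower bound for $\Neg$, and put
\begin{align*}
 \lo(t)&=\{w\in W\mid w\le t\}\cup\{\fn\mid t\in\Neg\},\\
 \up(t)&=\{f\in F\mid t\le f\}\cup\{\fp\mid t\in\Pos\}.
\end{align*}
If $s\le t$ then $\lo(s)\subseteq\lo(t)$ and $\up(s)\supseteq\up(t)$.

A \emph{box} is a pair $(L,U)$ with $L\subseteq W\cup\{\fn\}$ and
$U\subseteq F\cup\{\fp\}$. It \emph{bounds} $t$ if it is contained componentwise in
$\bx(t)=(\lo(t),\up(t))$. It is \emph{full} if $\fn\in L$ and $\fp\in U$. A full box
bounds only total trees, and $\bx(t)$ is full iff $t$ is total. With the conventions
$\fp[i]=\fn$, $\fn[i]=\fp$, $\lo(\fn)=\{\fn\}$ and $\up(\fp)=\{\fp\}$, define
\[
 \step_i(L,U)=\Bigl(\ \bigcup_{f\in U}\lo(f[i]),\
   \bigcup_{f\in L\cap(F\cup\{\fn\})}\up(f[i])\ \Bigr).
\]
If $b$ bounds a live tree $t$ of arity at least $i$, then $\step_i(b)$ is defined and
bounds $t[i]$. Indeed $t\le f$ gives $f[i]\le t[i]$, and $t\in\Pos$ gives
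$t[i]\in\Neg$, and dually. For an anchor $f$ we have $f\in\lo(f)\cap\up(f)$, so
\begin{equation}\label{eq:exact}
 \step_i(\bx(f))=\bx(f[i]).
\end{equation}
Using $\le_0$ in place of $\le$ gives $\bx^0$, $\step^0_i$ and \emph{$0$-bounds},
with the same properties.

A box will determine the delay of a node. It need not determine the arity, since
a node can be required to be live by $\fp$ alone and yet be compared with a node
whose arity is known. We therefore carry a second box, which passes this information
between comparable total trees.

\begin{definition}
A \emph{state} is a pair $x=(b,c)$ of boxes, and we write $b=(L_x,U_x)$. It
\emph{describes} a tree $t$ if $b$ bounds $t$, $c$ $0$-bounds $t$, $b\subseteq c$
componentwise, and $L_x\ne\emptyset$. For $t\in W$ put
$\st(t)=(\bx(t),\bx^0(t))$ if $t$ is total, and $\st(t)=(\bx(t),\bx(t))$ otherwise.

The \emph{$i$-th successor} of $x$ is $x_i=(b',c')$, where $b'=\step_i(b)$ and
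\begin{enumerate}
\item $c'=b'$ if $b'$ is not full;
\item $c'=\bx^0(f[i])$ if $b'$ is full and $c$ contains an anchor $f$ with $f[i]$
total;
\item $c'=\step^0_i(c)$ otherwise.
\end{enumerate}
\end{definition}

Clearly $\st(t)$ describes $t$.

\begin{lemma}\label{lem:describe}
Let $x$ describe $t$, with $U_x\ne\emptyset$. Then $t$ is live, and $x_i$ describes
$t[i]$ for each $i$ up to the arity of $t$. In case 2 we have $c'=\bx^0(t[i])$,
whichever $f$ is chosen. For an anchor $f$ we have $\st(f)_i=\st(f[i])$.
\end{lemma}
\begin{proof}
The tree $t$ is live because it is below an anchor or in $\Pos$. We have seen that
$b'$ bounds $t[i]$, and its first component contains $f[i]$ for each $f\in U_x$.
This settles case 1. In case 2 the trees $f[i]$ and $t[i]$ are total and
$\le_0$-comparable, so $\bx^0(f[i])=\bx^0(t[i])\supseteq b'$. In case 3,
$\step^0_i(c)$ $0$-bounds $t[i]$ and contains $\step_i(b)$. The last claim follows
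from~\eqref{eq:exact}: case 2 applies, with $f$ itself, if $f[i]$ is total, and
case 1 applies otherwise.\qed
\end{proof}

Let $\omega$ be an integer greater than all delays occurring in $\rho$, and fix a
type variable $X_0$. For a state $x=(b,c)$ that describes some tree $t$, define a
tree $T(x)$ corecursively. If $U_x=\emptyset$ then $T(x)=\top$. Otherwise:
\begin{itemize}
\item its delay is the least element of $\{\ell(f)\mid f\in U_x\cap F\}\cup\{\omega\}$;
\item its head and arity are those of any tree in $c$, all of which agree in this
respect with $t$, or are $X_0$ and $0$ if $c$ contains no tree;
\item its $i$-th child is $T(x_i)$.
\end{itemize}
Every live node of $T(x)$ is a live node of $t$, and its delay in $T(x)$ is no
smaller. Hence $T(x)$ is guarded if $t$ is. It is regular because there are finitely
many states.

\begin{lemma}[Monotonicity]\label{lem:mono}
Call a pair of states $(x,y)$ \emph{ordered} if they describe trees $s\le t$
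respectively, $L_x\subseteq L_y$, $U_x\supseteq U_y$, and their second boxes are
equal whenever both first boxes are full. If $(x,y)$ is ordered then $T(x)\le T(y)$.
\end{lemma}
\begin{proof}
We use coinduction, and may assume $U_y\ne\emptyset$. Choose an element of $U_y$ and
an element of $L_x$. Each of them occurs in all four boxes. If one of them is a tree,
it gives $T(x)$ and $T(y)$ the same head and arity. If not, they are $\fp$ and $\fn$.
Then both first boxes are full, the second boxes are equal, and again heads and
arities agree. The inequality of delays follows from $U_x\supseteq U_y$.

It remains to show that each $(y_i,x_i)$ is ordered. These states describe
$t[i]\le s[i]$, and the inclusions follow from the definition of $\step_i$. Suppose
both their first boxes are full. Then $s[i]$ and $t[i]$ are total, and
$\bx^0(s[i])=\bx^0(t[i])$.

The symbol $\fn\in L_{y_i}$ comes from some $f\in U_y$. Either $f=\fp$, or $f$ is an
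anchor with $f[i]\in\Neg$; in the latter case $f[i]\le t[i]$ shows that $f[i]$ is
total. Dually $\fp\in U_{x_i}$ comes from some $g\in L_x$, which is either $\fn$ or
an anchor with $g[i]$ total. Both $f$ and $g$ occur in all four boxes of $x$ and $y$.
If either is an anchor then case 2 applies to both successors, and their second boxes
are equal by Lem.~\ref{lem:describe}. Otherwise the first boxes of $x$ and $y$ are
already full, so their second boxes are equal. The same case then applies to both
successors, with the same result.\qed
\end{proof}

\begin{proposition}\label{prop:regular}
For $t\in W$ put $t^*=T(\st(t))$, and put $\top^*=\top$. Then
$\alpha\mapsto\rho(\alpha)^*$ is a solution.
\end{proposition}
\begin{proof}
The two definitions agree on $\top$, as $\up(\top)=\emptyset$. An anchor $f$ has the
least delay among the trees in $\up(f)$. With Lem.~\ref{lem:describe} this gives
\begin{equation}\label{eq:anchor}
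 f^*\text{ has the head, arity and delay of }f,\text{ and }f^*[i]=f[i]^* .
\end{equation}
So the constraints $\alpha=\nxt\beta$, $\alpha=X$, $\alpha=\top$ and $\alpha\ne\top$
are preserved.

The constraint $\alpha=\beta\to\gamma$ is trivially preserved if
$\rho(\gamma)=\top$. Otherwise~\eqref{eq:anchor} deals with everything except the
first child $\delta=\nxt^{-n}\rho(\beta)$, where $n=\ell(\rho(\gamma))$. Now $\delta$
and $\rho(\beta)$ are both $\top$, or are anchors with the same head and children. So
$\delta^*=\nxt^{-n}\rho(\beta)^*$ by~\eqref{eq:anchor} again.

If $s\le t$ are anchors then $(\st(s),\st(t))$ is ordered, so inequalities are
preserved by Lem.~\ref{lem:mono}. Finally, if $\fp\in U_x$ then $T(x)$ is live and
$\fn\in L_{x_i}$, while if $\fn\in L_x$ then $\fp\in U_{x_i}$. So membership in $\Pos$
and in $\Neg$ is preserved.\qed
\end{proof}

\begin{lemma}\label{lem:numbers}
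The delays in this solution can be relabelled monotonically to give a solution whose
delays have $|V|^{O(1)}$ bits.
\end{lemma}
\begin{proof}
Let $n_1<\cdots<n_r$ list the delays of the anchors and $\omega$. These include all
delays in the solution, and $r\le2|V|+1$. Replace each $n_j$ by an unknown integer
$m_j$, and write $m(f)$ for the unknown replacing $\ell(f)$. Any choice with
$m_1\le\cdots\le m_r$ preserves $\le$, equality of subtrees, liveness, $\Pos$ and
$\Neg$. It therefore gives a solution provided that:
\begin{itemize}
\item $m(\rho\alpha)=0$ for each constraint $\alpha=X$;
\item $m(\rho\alpha)=m(\rho\beta)+1$ for each $\alpha=\nxt\beta$ with $\rho\beta$ live;
\item $m(\rho\alpha[1])=m(\rho\beta)-m(\rho\gamma)$ for each $\alpha=\beta\to\gamma$
with $\rho\beta,\rho\gamma$ live;
\item each simple cycle of reachable states has total delay at least $1$.
\end{itemize}
These conditions define a rational polyhedron containing the integer point
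$(n_j)$. Their coefficients are bounded by the number of states, $2^{O(|V|^2)}$. If a
polyhedron in $r$ dimensions is defined by inequalities each of size at most
$\varphi$ and contains an integer point, then it contains one of size polynomial in
$r$ and $\varphi$, whatever the number of
inequalities~\cite[Sec.~17.1]{Schrijver}.\qed
\end{proof}

\subsection{Complexity}

\begin{theorem}\label{thm:upper}
Solvability of constraint systems is in \PSPACE, and a solution can be computed if
one exists.
\end{theorem}
\begin{proof}
The solution of Lem.~\ref{lem:numbers} is determined by a table of polynomial size.
The table has a name for each element of $W$, and records its head, arity, totality,
$\bx$ and $\bx^0$. It also records which names are anchors, their children and new
delays, the new value of $\omega$, and the name or $\top$ assigned to each variable.
A state has polynomial size, and its label and successors are computed from the table
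in polynomial time.

Run through all tables within this size bound. For an arbitrary table, resolve
choices by taking the first option and give undefined operations a fixed default
value. The table then presents a graph of exponential size, and so assigns a regular
tree to each variable. We test directly whether this is a solution.

An inequality fails iff some path in the square of the graph reaches a local violation
of the definition of $\le$. Equations reduce to inequalities and arithmetic on delays.
Membership in $\Pos$ or $\Neg$ fails iff $\top$ is reachable by a path of the wrong
parity. Guardedness fails iff there is a reachable cycle, no longer than the number of
states, of total delay at most $0$. Each failure can be detected nondeterministically
in polynomial space, and so deterministically by Savitch's theorem~\cite{Savitch}.\qed
\end{proof}

With Prop.~\ref{prop:reduce} this proves the upper bounds of Thm.~\ref{thm:main}. The
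proofs of Thm.~\ref{thm:trees} and Lem.~\ref{lem:dec} turn a solution effectively into
a derivation.

\section{A Matching Lower Bound}

We now show that guardedness can express the termination of a computation. The term
we construct sends many functions to one variable. The type of this variable must then
follow all of them at once.

Consider an alphabet $\{1,\dots,K\}$, a partial function $\varphi$ from triples of
letters to letters, and a word $a_0\cdots a_{h-1}$ with $h\ge3$. These data
\emph{halt} if the word has no infinite extension satisfying
\begin{equation}\label{eq:rec}
 a_{n+h}=\varphi(a_n,a_{n+1},a_{n+2})\qquad(n\ge0).
\end{equation}
Halting is \PSPACE-hard. To see this, write the run of a deterministic linear bounded
automaton as $\#c_0\#c_1\#\cdots$, with the control state attached to the scanned cell.
Each letter is determined by the three letters around the same place in the previous
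configuration. Take $\#c_0\#$ as the initial word, and leave $\varphi$ undefined when
the middle letter carries a halting state.

From the data we build an automaton whose transitions $(q,i,d,q')$ go from $q$ to $q'$,
read the letter $i$, and have a weight $d\in\{0,1\}$. For all letters $e,i,j$ it has
\begin{itemize}
\item $((e,n),\,i,\,1,\,(e,n-1))$ for $0<n<h$;
\item $((e,0),\,e,\,0,\,[e])$ and $([e],\,i,\,1,\,[e,i])$;
\item $([e,i],\,j,\,1,\,(\varphi(e,i,j),h-3))$ when $\varphi(e,i,j)$ is defined;
\item $(o_0,i,0,o_1)$ and $(o_1,i,1,o_0)$.
\end{itemize}
A further state $q_0$ has copies of all transitions leaving the states $(a_n,n)$ for
$0\le n<h$. Thus $q_0$ starts $h$ deterministic runs. The $n$-th run checks the
positions congruent to $n$ modulo $h$, has weight $0$ only at those positions, and dies
if a check fails.

For a set $S$ of states, let $S_i$ be its set of successors on $i$. Let $r(S,i)=0$ if
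some state in $S$ has a transition of weight $0$ on $i$, and $r(S,i)=1$ otherwise.
Reading an infinite word from $S$ thus produces a sequence of \emph{costs} $r$. We have:
\begin{enumerate}
\item[(a)] If the data do not halt, the solution of~\eqref{eq:rec} has all costs $0$
from $\{q_0\}$.
\item[(b)] If the data halt, then from any singleton every infinite word has infinitely
many costs $1$.
\end{enumerate}
Claim (a) holds as all $h$ runs survive. For (b), from $q_0$ one of the runs dies, and
after that its residue class of positions always costs $1$. From any other state there
is at most one run, and it never has two consecutive weights $0$.

Number the states $1,\dots,m$, and take a variable $z_q$ for each. For a transition
$e=(q,i,d,q')$, and for $b\in\{0,1\}$, put
\begin{align*}
 V_e&=\lambda x_1\cdots x_K.\;g^d(x_i\,z_{q'}\cdots z_{q'}),\\
 N_e&=f\,z_1\cdots z_{q-1}\,V_e\,z_{q+1}\cdots z_m,\\
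 O_b&=z_{q_0}\,z_{o_b}\cdots z_{o_b},
\end{align*}
where $x_i$ and $z_{q_0}$ receive $K$ arguments, $g^0P=P$ and $g^1P=gP$. Let $\vec N$
list all the $N_e$. With $Z=\lambda w_1\cdots w_m.y$ and $D=\lambda w_1\cdots w_K.y$,
define
\[
 Q=\lambda f z_1\cdots z_m.\;v\,O_0\,O_1\,\vec N,\qquad
 M=\bigl(\lambda u.\;u\,(uZ)\,\underbrace{D\cdots D}_{m}\bigr)\,Q .
\]
The term $M$ has polynomial size. Let $\Gamma_0$ declare $y:Y$, $g:\nxt Y\to Y$ and
$v:Y\to\cdots\to Y$, with one argument for each term to which $v$ is applied.

\begin{lemma}\label{lem:yes}
If the data halt then $\Gamma_0\vdash M:Y$ has a derivation with total types.
\end{lemma}
\begin{proof}
For sets $S$ of states define total regular trees of arity $K$ by
\begin{align*}
 E(S)&=\nxt^{r(S,1)}G(S_1)\to\cdots\to\nxt^{r(S,K)}G(S_K)\to Y,\\
 G(S)&=E(S)\to\cdots\to E(S)\to Y .
\end{align*}
Two facts follow at once by coinduction:
\[
 S\subseteq S'\text{ implies }E(S)\le E(S');\qquad
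 E(S)\le\nxt^nG(S')\text{ for all }S,S'\text{ and }n\ge0 .
\]
By (b) each $T_q=E(\{q\})$ is guarded. So by Thm.~\ref{thm:trees} we may use these
trees, and the $E(S)$ and $G(S)$ occurring in them, as types. Give $z_q$ the type $T_q$.

For $e=(q,i,d,q')$, give $x_1,\dots,x_K$ the argument types of $T_q$. Then $x_i$ has
type $\nxt^rG(S)$ with $r\le d$ and $q'\in S$. By the first fact
$T_{q'}\le\nxt^rE(S)$, so $x_iz_{q'}\cdots z_{q'}$ has type $\nxt^rY\le\nxt^dY$. Hence
$V_e:T_q$. By the second fact $O_b:Y$.

Put $R=T_1\to\cdots\to T_m\to Y$. Giving $f$ the type $R$ yields $N_e:Y$ and
$Q:R\to R$. Also $Z:R$, and $D:T_q$ for every $q$. Giving $u$ the type $R\to R$ yields
$M:Y$.\qed
\end{proof}

\begin{lemma}\label{lem:no}
If the data do not halt then $M$ is not productively typable.
\end{lemma}
\begin{proof}
Suppose it is. By Lem.~\ref{lem:dec} it has a decoration with $\tau_M$ live and
$\sigma_g,\sigma_v\in\Neg$. Call a subterm $P$ live if $\tau_P$ is. Write
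$s\lesssim t$ if $\nxt^ds\le t$ for some $d\in\mathbb Z$. This is a preorder, and if
$s\lesssim t$ with $t$ live then $s$ is live and $t[j]\le s[j]$.
Iterating~\eqref{eq:dec} gives:
\begin{description}
\item[\rm(App)] If $P=xR_1\cdots R_n$ is live then $\sigma_x$ is live,
$\ell(\sigma_x)\le\ell(\tau_P)$, $\tau_{R_j}\lesssim\sigma_x[j]$, and
$\tau_P[j]\le\sigma_x[n+j]$. If moreover $\sigma_x\in\Neg$ then each $R_j$ is live.
\item[\rm(Abs)] If $P=\lambda x_1\cdots x_n.B$ is live then $B$ is live and
$\tau_P[j]\le\nxt^{-\ell(\tau_B)}\sigma_{x_j}$ for $j\le n$.
\end{description}

Put $T_q=\sigma_{z_q}$. We first show that $\tau_{V_e}\lesssim T_q$ for each transition
$e$ leaving $q$. As $M$ is live, so is $u(uZ)D\cdots D$, and $\tau_Q\lesssim\sigma_u$.
Thus $\sigma_u$ and $Q$ are live. By (Abs), and (App) for $v$, all $N_e$ and $O_b$ are
live, and hence so is $\sigma_f$. Now
$\tau_{uZ}\lesssim\sigma_u[1]\le\tau_Q[1]\lesssim\sigma_f$, so $uZ$ is live, and
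\[
 \tau_{V_e}\lesssim\sigma_f[q]\le\tau_{uZ}[q]\le\sigma_u[q+1]\le\tau_Q[q+1]
 \lesssim T_q .
\]

Say that $t$ \emph{covers} $q$ if $T_q\lesssim t$. Let a live tree $t$ cover $q$, and let
$e=(q,i,d,q')$ be a transition. We claim that
\begin{equation}\label{eq:cover}
 t[i]\text{ is live},\quad \ell(t[i])\le0\text{ if }d=0,\quad
 t[i][j]\text{ covers }q'\text{ for all }j\le K .
\end{equation}
Indeed $\tau_{V_e}\lesssim t$, so the body $B$ of $V_e$ is live and
$t[i]\le\nxt^{-\ell(\tau_B)}\sigma_{x_i}$. The call $x_iz_{q'}\cdots z_{q'}$ is live,
either because it is $B$ or by (App) for $g$. So $\sigma_{x_i}$ is live and
$T_{q'}\lesssim\sigma_{x_i}[j]\le t[i][j]$. If $d=0$ then also
$\ell(\sigma_{x_i})\le\ell(\tau_B)$. This proves~\eqref{eq:cover}.

Let $a_0a_1\cdots$ solve~\eqref{eq:rec}, and follow the branch
\[
 t_0=T_{q_0},\qquad t_{2n+1}=t_{2n}[a_n],\qquad t_{2n+2}=t_{2n+1}[1].
\]
As $O_0$ and $O_1$ are live, $t_0$ is live and $t_1$ covers both $o_0$ and $o_1$. We show
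by induction that $t_{2n}$ covers every state reached from $q_0$ on $a_0\cdots a_{n-1}$,
that $t_{2n+1}$ covers $o_0$ and $o_1$, and that each tree after $t_0$ is live with delay
at most $0$. The covering properties pass from a tree to its grandchild
by~\eqref{eq:cover}. By (a), $t_{2n}$ covers a state with a transition of weight $0$ on
$a_n$, and $t_{2n+1}$ covers $o_0$, which has one on the letter $1$. In both
cases~\eqref{eq:cover} makes the next tree live with delay at most $0$.

So $T_{q_0}$ has an infinite branch on which levels are bounded above. This contradicts
its guardedness.\qed
\end{proof}

Both $\Gamma_0\vdash M:Y$ and total typability of $M$ imply that $M$ is productively
typable. By Lems.~\ref{lem:yes} and~\ref{lem:no}, each of these three properties is
therefore equivalent to halting. This completes the proof of Thm.~\ref{thm:main}, and
shows a little more.

\begin{corollary}
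Type checking for $\lA$ is \PSPACE-complete even if the given judgement contains no
$\mu$, one type variable, and one occurrence of $\nxt$.
\end{corollary}

\section{Related Work}

Nakano~\cite{Nakano17} decides inhabitation in $\lA$ through a completeness theorem
for the corresponding logic, and Clouston and Gor\'e~\cite{CG} decide
$\mathrm{KM}_{lin}$ by a terminating sequent calculus. Neither procedure takes a term as
input. Nakano's original system~\cite{Nakano00} treats the distribution of later over
implication differently from $\lA$, and we do not claim our results for it.

Pottier~\cite{Pottier} uses a variant of Nakano's types, presented as infinite trees, as
the kinds of the calculus FORK, and treats their subkinding relation algorithmically.
Rowe~\cite{Rowe} develops an inference procedure for a version of Nakano's system, as far
as we know without a proof of completeness. The closest decidability result is due to
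Severi~\cite{Severi}, who infers types for a calculus with a silent later and guarded
recursive types but no subtyping. She solves linear constraints over the integers to place
the laters, as we do in Lem.~\ref{lem:numbers}. With subtyping the positions in a type are
related by inequalities rather than identified, and Prop.~\ref{prop:regular} is needed to
reduce their delays to finitely many unknowns.

The guarded $\lambda$-calculus of Clouston et al.~\cite{CBGB} has explicit term formers for
later, so that the programmer places the delays. Guatto~\cite{Guatto} generalises later to a
family of time warps related by subtyping.

Lem.~\ref{lem:systems} follows the treatment of recursive subtyping by Amadio and
Cardelli~\cite{AC}. The idea of reading a solution of subtype constraints off an automaton
that tracks lower and upper bounds is due to Kozen, Palsberg and Schwartzbach~\cite{KPS}; see
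also~\cite{PWO}. Relative delays are what make this idea applicable to later, and the second
box of a state extends it to the conditions $\Pos$ and $\Neg$. Our lower bound combines the
encoding of subtype constraints by terms, as in Hoang and Mitchell~\cite{HM}, with Kozen's use
of many small automata to check one computation~\cite{Kozen}.

\section{Conclusion}

Type checking and typability for $\lA$ are decidable, so the laters and recursive types that
witness productivity in this system can be reconstructed from an unannotated program.
Clouston and Gor\'e~\cite{CG} remark that linear time suits step-indexing better than it
seems to suit types. Our proof gives a use for it on the side of types: law~\eqref{eq:KL}
assigns a single time to each function type, from which the times of its arguments can be
measured.

Some questions remain. We have not determined the exact complexity of weak typability. If only
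the left-to-right direction of~\eqref{eq:KL} is kept, as in $\mathrm{KM}$, then each arrow
carries a time of its own, and our construction does not apply as it stands. Primitive products
raise a similar issue, since the components of a pair may arrive at different times. It would
also be useful to infer the constant modality of~\cite{CBGB}, which turns guarded recursive
types into coinductive ones.

\end{document}
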